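# Testing Instrument Validity with a Continuous Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise what data can reveal about instrument validity when the treatment is continuous, responses are smooth and heterogeneity is unrestricted. Any number of instruments and covariates is allowed. Exclusion and random assignment have no testable content: every smooth positive density on a box is generated exactly by a valid model with infinitely differentiable structural functions and a bounded three-dimensional unobservable. For such densities, Pearl's non-testability conjecture therefore holds even within smooth models. Adding instrument monotonicity yields first-stage stochastic dominance and nesting inequalities at the two endpoints of the treatment's support. We prove that these implications are sharp, and that the distributions of the potential outcomes can be prescribed freely. For a randomised binary instrument, we give a test with finite-sample size control and the optimal $n^{-1/3}$ detection rate.

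## 1 Introduction

When the treatment is binary, we know what can be learned about the validity of an instrumental variable (IV). Exclusion, random assignment and monotonicity imply *index sufficiency* and *nesting inequalities*, and these exhaust the observable content of the assumptions. Carr and Kitagawa (2021) show how to test both with many covariates. Many treatments, however, are quantities such as prices, doses or hours. A common practice is to binarise the treatment, but a rejection may then be caused by the binarisation.

For a continuous treatment, Pearl (1995) conjectured that exclusion and random assignment imply nothing about the data. Gunsilius (2021) proved this using highly irregular structural functions. Pearl also asked what changes when the first stage is smooth, monotone, or both. Gunsilius argued informally that continuity or monotonicity restores testability. Since economic models with a continuous treatment are almost always smooth, this is the version of the question that matters for applications. This paper answers it for data with a smooth positive density and bounded instruments and covariates.

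Our first result is that smoothness restores nothing. Every smooth positive density on a box is generated, exactly, by a valid IV model whose structural functions have bounded derivatives of all orders. The unobservable is three-dimensional however many instruments there are. The instruments may shift the outcome in an arbitrary way while leaving the distribution of the treatment unchanged.

Our second result gives the sharp testable implications when monotonicity is added. Two restrictions appear. The treatment must be stochastically increasing in the instruments, and the nesting inequalities must hold for the densities at the lowest and highest treatment values. The latter restriction follows from neither smoothness nor monotonicity alone. Every density that satisfies both restrictions strictly is generated by a smooth, monotone, valid model. Hence no test can detect any other kind of violation.

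The construction also settles what these assumptions identify. The distribution of the potential outcome at each treatment level can be any smooth positive distribution, so the assumptions do not even sign an average effect. We further show that a known bound on marginal effects creates no overidentifying equalities, and we extend the analysis to unbounded outcomes and treatments. Finally, we give a rate-optimal test of the sharp implications for a randomised binary instrument.

Section 1.1 discusses earlier work. Section 2 characterises the testable implications, Section 3 presents the test, and Section 4 concludes. All proofs are in the Appendix.

### 1.1 Related Literature

For a binary treatment, the testable implications of the Imbens and Angrist (1994) assumptions go back to Balke and Pearl (1997) and Heckman and Vytlacil (2005). Kitagawa (2015) and Mourifié and Wan (2017) prove sharpness and construct tests. Carr and Kitagawa (2021), Coulibaly et al. (2025) and Mao, Sant'Anna and Song (2026) treat covariates and general instruments. Kédagni and Mourifié (2020) drop monotonicity.

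For a discrete ordered treatment, Angrist and Imbens (1995) note the first-stage dominance restriction. Sun (2023) adds nesting inequalities at the two extreme treatment values and leaves sharpness open. Kwon and Roth (2024) and Kaido and Ponomarev (2025) obtain sharp implications for multivalued treatments, which also restrict the interior values. Sun's nesting inequalities are vacuous when the extreme values have probability zero. We show that smoothness turns them into inequalities between densities, and that the resulting list is sharp.

The closest papers are Pearl (1995), Bonet (2001) and Gunsilius (2021). Pearl and Gunsilius use a first stage that is one-to-one in the instrument, so that the outcome equation can recover the instrument from the treatment. Pearl phrases his questions in terms of such first stages; we address their testability form, as stated by Gunsilius. With two continuous instruments and one treatment, no continuous first stage is one-to-one, so a different method is needed. Gunsilius's argument for testability concerns distributions that force responses to jump. It is consistent with our results, which concern smooth distributions.

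Imbens and Newey (2009) identify average effects with a scalar first-stage unobservable. Kasy (2014) proposed monotonicity in the instrument as a substitute, a claim corrected by Hoderlein et al. (2016). Corollary 5 shows that identification can fail completely under this substitute. Li and Williams (2025) test shape restrictions on the outcome response, which we do not impose.

Hiding information in the fine scale of a continuous variable is familiar from Shah and Peters (2020). The use of rapid oscillation recalls convex integration (Gromov, 1986). Our step from an approximate to an exact solution uses a spectral gap for averaged rotations, of the kind studied for Kac's walk by Carlen, Carvalho and Loss (2003).

## 2 Model and Testable Implications

### 2.1 Setting

We observe an outcome $Y$, a treatment $D$, and $W=(X,Z)$, which collects covariates and instruments. The support $\mathcal W$ of $W$ lies in a compact box $\mathcal B$ of any dimension. Unless stated otherwise, $(Y,D)\in[0,1]^2$. Throughout, *smooth* means infinitely differentiable, including at the boundary.

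Let $f(y,d|w)$ be the conditional density of $(Y,D)$, and let $F(d|w)$ be the conditional distribution function of $D$. We call $f$ *regular* if it extends to a smooth, strictly positive conditional density on $[0,1]^2\times\mathcal B$. This allows discrete instruments and covariates, since finitely many densities can be interpolated by a partition of unity.

A *model* consists of an unobservable $U$ of arbitrary dimension and measurable functions $g,h$ with
$$D=g(W,U),\qquad Y=h(D,X,Z,U).$$
It *generates* $f$ if, for each $w\in\mathcal W$, setting $W=w$ gives $(Y,D)$ the density $f(\cdot|w)$. Fix a set $\mathcal R$ of ordered pairs $(w,w')\in\mathcal W^2$, each pair having a common covariate value. We consider four assumptions.

**(A1)** *Exclusion*: $h$ does not depend on $z$. We write $h(d,x,u)$.

**(A2)** *Random assignment*: $U$ is independent of $W$.

**(A3)** *Monotonicity*: $g(w',U)\ge g(w,U)$ almost surely, for each $(w,w')\in\mathcal R$.

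**(A4)** *Lipschitz responses*: $|h(d,x,U)-h(d',x,U)|\le L(x,U)|d-d'|$ for all $d,d'$, where $E[L(x,U)]<\infty$ for each $x$.

Because $X$ enters $g$ and $h$ freely, (A2) is a normalisation of conditional independence given $X$. The function $L$ in (A4) is unknown.

Taking $\mathcal R=\emptyset$ removes monotonicity. Taking all pairs with $z\le z'$ coordinatewise gives the usual monotonicity for one instrument. For several instruments it gives the partial monotonicity of Mogstad, Torgovitsky and Walters (2021), with known directions. We call $\mathcal R$ *oriented* if some smooth $s$ on $\mathcal B$ satisfies
$$s(w')-s(w)\ge|w'-w|\quad\text{for all }(w,w')\in\mathcal R.\tag{1}$$
Both examples are oriented, with $s$ the sum of the instruments.

Let $\mathbb S$ be the unit sphere in $\mathbb R^3$. A *smooth model* is one that satisfies (A1) and (A2), has $U=(\xi,V)$ uniform on $\mathbb S\times[0,1]$, and has $g$ and $h$ smooth in all arguments jointly. By compactness, each of their derivatives is bounded, so (A4) holds.

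### 2.2 Testable Implications

**Proposition 1.** *Suppose a model satisfying (A1)–(A4) generates a density $f$ that is continuous in $(y,d)$. Then the following hold for every $(w,w')\in\mathcal R$.*

*(i)* ***First-stage dominance****: for all $d$,*
$$F(d|w')\le F(d|w).\tag{2}$$

*(ii)* ***Endpoint nesting****: for all $y$,*
$$f(y,1|w')\ge f(y,1|w),\qquad f(y,0|w')\le f(y,0|w).\tag{3}$$

The intuition for (3) is that a unit near the top of the support cannot move far when it is encouraged further. By (A4) its outcome barely changes, so encouragement can only add mass to the outcome distribution at the top. At an interior treatment level, units both arrive and leave, and the argument fails.

### 2.3 Sharpness

For a smooth function $\varphi$ on $[0,1]^2$, let $\|\varphi\|$ be the largest supremum norm among its partial derivatives of orders zero to three.

**Definition 2 (Strictness).** The inequalities (2)–(3) hold *strictly* if there is $\kappa\in(0,1]$ such that, for every $(w,w')\in\mathcal R$, the difference $\Delta=f(\cdot|w')-f(\cdot|w)$ satisfies, for all $y$ and $d$,
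$$\int_0^d\!\!\int_0^1\Delta(y,t)\,dy\,dt\le-\kappa\, d(1-d)\|\Delta\|,\qquad \Delta(y,0)\le-\kappa\|\Delta\|,\qquad\Delta(y,1)\ge\kappa\|\Delta\|.\tag{4}$$

For regular $f$ and a binary instrument, it suffices that (2) is strict for $0<d<1$ and that (3) is strict. For the coordinatewise order, it suffices that each instrument $z_j$ satisfies, on all of $\mathcal B$,
$$\partial_{z_j}F(d|w)<0\ \ (0<d<1),\qquad \partial_{z_j}f(y,0|w)<0<\partial_{z_j}f(y,1|w).$$
Indeed, $-\partial_{z_j}F/\{d(1-d)\}$ then extends to a positive continuous function on a compact set, and $\|\Delta\|\le C|w'-w|$. The binary case is the same with differences in place of derivatives.

**Theorem 3.** *Let $f$ be regular. Let $f^*(y|d,x)$ be any smooth, strictly positive conditional density on $[0,1]$, for $d\in[0,1]$ and $x$ in the covariate box. The following statements hold.*

1. *There is a smooth model that generates $f$ and in which the potential outcome $h(d,x,U)$ has density $f^*(\cdot|d,x)$ for every $(d,x)$.*
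2. *If (2)–(3) hold strictly, this model can be chosen to satisfy (A3).*
3. *Given $f^*$, one outcome function $h$ serves for all $f$ with a common positive lower bound, a common upper bound on $\|f(\cdot|w)\|$ and, in Statement 2, a common $\kappa$.*

Statement 1 is Pearl's conjecture for smooth models. Statement 2 is a converse to Proposition 1. Statement 3 says that a single population of dose-response curves is compatible with all of these data sets. Only selection into treatment has to change.

To describe the construction, take $f^*$ uniform. The outcome equation is the random coefficient model
$$Y=\tfrac12\{1+\gamma(D)\cdot\xi\},$$
where $\gamma$ is a curve that winds evenly around the sphere. Each potential outcome is uniform, and each unit's response curve passes repeatedly through almost the whole range of outcomes. We would like a unit of type $\xi$ to choose treatment $d$ with density $f(\tfrac12\{1+\gamma(d)\cdot\xi\},d|w)$. This reproduces the data, but it integrates only approximately to one. Renormalising it would destroy the match with the data. We instead remove the error with a correction that has mean zero given the observables. Finding this correction requires solving one linear equation on the sphere.

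**Corollary 4 (Sharp implications).** *Let $\mathcal R$ be oriented. A regular density satisfies (2)–(3) if and only if it is a uniform limit of regular densities generated by smooth models satisfying (A3). A test based on an i.i.d. sample that has level $\alpha$ under all these models has power at most $\alpha$ against every regular density satisfying (2)–(3). This holds at every sample size.*

Taking limits is necessary. If $F(\cdot|w)=F(\cdot|w')$ for a pair in $\mathcal R$, then (A3) forces $f(\cdot|w)=f(\cdot|w')$. Corollary 4 shows that such knife-edge restrictions give a test no power.

**Corollary 5 (Identification).** *Let $f$ be regular and satisfy (2)–(3) strictly. Every smooth function $m(d,x)$ with values in $(0,1)$ equals $E[h(d,x,U)]$ in some smooth model that satisfies (A3) and generates $f$.*

Wald ratios still equal weighted averages of marginal effects, as in Angrist, Graddy and Imbens (2000). Corollary 5 shows that these weighted averages place no restriction on the average dose-response function.

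### 2.4 Bounded Marginal Effects

The marginal effects in Theorem 3 are bounded, but the bound depends on $f$ and can be large. Some dependence is unavoidable. Under (A3), the bound $|\partial_dh|\le L$ implies
$$|E[Y|w']-E[Y|w]|\le L\{E[D|w']-E[D|w]\}.$$
One might hope that a known bound, with more instruments than treatments, also produces overidentifying equalities. It does not.

**Proposition 6.** *Let $\mathcal R$ be oriented and $L>0$. The regular densities generated by smooth models with (A3) and $|\partial_dh|\le L$ contain a nonempty set that is open, among regular densities, in the $C^4([0,1]^2\times\mathcal B)$ norm. Consequently, fix the law of $W$ and a bounded function $\psi$. If $E[\psi(Y,D,W)]=0$ in all these models, then it holds for every regular density.*

### 2.5 Unbounded Outcomes and Treatments

When the support has no endpoints, smoothness of individual responses adds nothing to first-stage dominance.

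**Theorem 7.** *Let $(Y,D)\in\mathbb R^2$. Suppose the conditional distribution functions $F(d|w)$ and $F(y|d,w)$ are smooth on $\mathbb R\times\mathcal B$ and $\mathbb R^2\times\mathcal B$, with strictly positive densities. Suppose that for each $M$ there is $\kappa_M>0$ with*
$$F(d|w)-F(d|w')\ge\kappa_M|w'-w|\quad\text{for }|d|\le M,\ (w,w')\in\mathcal R.\tag{5}$$
*Then $f$ is generated by a model satisfying (A1)–(A3) in which each unit's functions $g(\cdot,u)$ and $h(\cdot,\cdot,u)$ are smooth with bounded derivatives.*

Condition (5) is vacuous when $\mathcal R=\emptyset$. The derivative bounds may vary across units, and we do not claim that they are integrable. The theorem covers the linear model with nondegenerate normal errors, bounded instruments, positive first-stage coefficients and arbitrary direct effects.

Boundedness of $W$ cannot be dropped. Let $Z,D,\epsilon$ be independent standard normals and $Y=Z+\epsilon$. In a valid model with continuous responses, $H=\max_{|d|\le1}|h(d,U)|$ is finite, and
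$$\Pr(|D|\le1,|Y|>c\mid Z=z)\le\Pr(H>c).$$
Letting $z\to\infty$ and then $c\to\infty$ gives a contradiction.

### 2.6 Example Process

Let $Z\in[0,1]^2$ have the coordinatewise order, and let
$$f(y,d|z)=1+\tfrac14(z_1+z_2)(2d-1)+\tfrac12(z_1-z_2)(2y-1)\,a(d).$$

First take $a(d)=4d(1-d)$. The two instruments have the same first stage, but their Wald ratios are $4/3$ and $-4/3$. If the treatment is binarised at $1/2$, the nesting inequality for $z_1$ fails for treated outcomes $y<5/16$. Nevertheless, (2)–(3) hold strictly. The data are therefore generated by a smooth, monotone, valid model in which every average treatment effect is zero.

Now take $a(d)=1$. Then $\partial_{z_1}f(y,1|z)=y-1/4$, so (A1)–(A4) are refuted. Dropping (A3) removes the contradiction, by Theorem 3. So does dropping (A4), by Theorem 7 applied after mapping $(0,1)$ onto $\mathbb R$. Endpoint nesting needs both assumptions.

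## 3 Test Statistic and Procedure

### 3.1 Test Statistic and Critical Value

Let $Z$ be binary, with $\mathcal R$ consisting of the pairs $((x,0),(x,1))$. Let $X$ have dimension $k$. Assume that $\lambda(x)=\Pr(Z=1|X=x)$ is known and lies in $[\tau,1-\tau]$, where $\tau>0$. For $B\ge2$, let $\mathcal F_B$ be the regular densities with $f\le B$ and $|\partial_df|\le B$.

Write $\Delta(y,d|x)=f(y,d|x,1)-f(y,d|x,0)$. Define the violation $\nu(f)$ as the supremum of
$$E\!\int\! 1_C(y,X)\Delta(y,0|X)\,dy,\quad -E\!\int\! 1_C(y,X)\Delta(y,1|X)\,dy,\quad E\big[1_{C'}(X)\{F(d|X,1)-F(d|X,0)\}\big]$$
over closed boxes $C,C'$ and $d\in[0,1]$. By continuity, $\nu(f)=0$ exactly when (2)–(3) hold.

Given $n\ge k+1$ i.i.d. observations $O_i=(Y_i,D_i,X_i,Z_i)$, the procedure is as follows.

1. Set $\varepsilon=((k+1)/n)^{1/3}$ and $\omega=Z/\lambda(X)-(1-Z)/(1-\lambda(X))$. Let $\Psi$ consist of the functions
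$$\frac{\omega}{\varepsilon}1\{(Y,X)\in C,\,D\le\varepsilon\},\qquad-\frac{\omega}{\varepsilon}1\{(Y,X)\in C,\,D\ge1-\varepsilon\},\qquad\omega1\{X\in C',\,D\le d\}.$$
2. Compute $T=\sup_{\psi\in\Psi}n^{-1}\sum_i\psi(O_i)$.
3. Compute $\hat T=E_M\sup_{\psi\in\Psi}|n^{-1}\sum_iM_i\psi(O_i)|$, where $E_M$ averages over independent random signs $M_i$.
4. With $v=6B/(\tau\varepsilon)$, reject if $T>B\varepsilon+2\hat T+3\sqrt{v/(n\alpha)}$.

**Theorem 8.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$. There are constants $c_1,c_2>0$, depending only on $(B,\tau,\alpha,\beta)$, such that the following hold on $\mathcal F_B$.*

1. *Under (A1)–(A4), the test rejects with probability at most $\alpha$.*
2. *The test has power at least $1-\beta$ whenever $\nu(f)\ge c_1((k+1)/n)^{1/3}$.*
3. *Every level-$\alpha$ test has power below $1-\beta$ at some $f$ with $\nu(f)\ge c_2n^{-1/3}$.*

The outcome enters the test only through units near the extremes of the treatment. The supremum over all boxes is costly when $k$ is large. Restricting it to a fixed subfamily preserves size.

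### 3.2 Practical Considerations

#### 3.2.1 Index Sufficiency and Partial Residuals

Imbens and Angrist (1994) require every two instrument values to be ordered. With $p(w)=E[D|w]$, this is (A3) for the set of pairs with a common $x$ and $p(w)\le p(w')$. Ties then force $f(\cdot|w)=f(\cdot|w')$, which is index sufficiency. Conversely, suppose $f(\cdot|w)=\tilde f(\cdot|x,p(w))$, where $\tilde f$ is regular and satisfies (2)–(3) strictly in $p$. Theorem 3, with $p(W)$ as the instrument, gives a smooth model with this stronger monotonicity. Index sufficiency is thus the only addition to the list.

The analogue of the specification in Carr and Kitagawa (2021) is $Y=X'\theta(D)+h(D,U)$, with $U$ independent of $(X,Z)$. The partial residual $Y-X'\theta(D)$ then follows our model with instrument $(X,Z)$ and no covariates. Our characterisation applies to each candidate $\theta$ whose residual density is regular.

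#### 3.2.2 Multiple Treatments and Outcomes

Observing further treatments or outcomes does not make exclusion and random assignment testable.

**Proposition 9.** *Let $Y\in[0,1]^p$ and $D\in[0,1]^q$ have a smooth positive conditional density on $[0,1]^{p+q}\times\mathcal B$. This density is generated by a model satisfying (A1) and (A2), with smooth $g$ and $h$ and with $U$ uniform on $\mathbb S^p\times[0,1]^q$.*

## 4 Conclusion

With a continuous treatment and regular data, exclusion and random assignment cannot be refuted, however smooth the structural functions are. Monotonicity and smoothness together imply first-stage dominance and endpoint nesting. For one ordered instrument, or several under partial monotonicity, these are all that a test can use. The same assumptions do not restrict the average dose-response function.

Two questions remain open. First, we have not characterised the inequalities implied by a known bound on marginal effects with several instruments. Second, our test assumes a binary instrument with known assignment probabilities. Optimal testing with estimated assignment probabilities or continuous instruments requires further work.

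## Appendix

### A Proof of Proposition 1

Fix $w=(x,z)$. Write $D_w=g(w,U)$, $Y_w=h(D_w,x,U)$, $Y^1=h(1,x,U)$ and $L=L(x,U)$. Let $\psi:[0,1]\to[0,1]$ be 1-Lipschitz. For $\delta,\varepsilon>0$, (A4) gives
$$|\psi(Y_w)-\psi(Y^1)|\,1\{D_w>1-\varepsilon\}\le\delta\,1\{D_w>1-\varepsilon\}+1\{L>\delta/\varepsilon\}.$$
The expectation of the right side is at most $\delta\varepsilon\sup f(\cdot|w)+\Pr(L>\delta/\varepsilon)$. The last term is $o(\varepsilon)$ because $E[L]<\infty$. Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $\delta\to0$. Continuity of $f$ gives
$$\lim_{\varepsilon\to0}\varepsilon^{-1}E[\psi(Y^1)1\{D_w>1-\varepsilon\}]=\int\psi(y)f(y,1|w)\,dy.$$

For $(w,w')\in\mathcal R$, the variable $Y^1$ is the same and $D_{w'}\ge D_w$. So the left side is weakly larger at $w'$. Since $\psi$ is arbitrary and $f$ is continuous, $f(y,1|w')\ge f(y,1|w)$ for all $y$. The lower endpoint is symmetric, and (2) is immediate from (A3). ∎

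### B Proof of Theorem 3

#### B.1 Notation

Let $\sigma$ be the uniform probability on $\mathbb S$. The space $L^2(\sigma)$ is the orthogonal sum of the spaces $\mathcal H_\ell$ of spherical harmonics of degree $\ell\ge0$. The spherical Laplacian $\nabla^2$ acts on $\mathcal H_\ell$ as $-\ell(\ell+1)$. Let $P_\ell$ be the Legendre polynomial. We use the following classical facts (Stein and Weiss, 1971, Chapter IV; Szegő, 1975, Chapter IV).

- **(S1)** For $a\in\mathbb S$ and $\xi\sim\sigma$, the variable $(1+a\cdot\xi)/2$ is uniform on $[0,1]$.
- **(S2)** Let $\Pi_a$ average a function over rotations about the axis $a$. This is conditional expectation given $a\cdot\xi$. On $\mathcal H_\ell$ it is the orthogonal projection onto the unit vector $\zeta_a(\xi)=\sqrt{2\ell+1}\,P_\ell(a\cdot\xi)$. Moreover, $\langle\zeta_a,\zeta_{a'}\rangle=P_\ell(a\cdot a')$, and $\|b\|_\infty\le\sqrt{2\ell+1}\,\|b\|_2$ for $b\in\mathcal H_\ell$.
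- **(S3)** On functions of $r=(1+a\cdot\xi)/2$, the Laplacian acts as $\mathcal L=\partial_r\{r(1-r)\partial_r\}$.
- **(S4)** $P_\ell(c)=\pi^{-1}\int_0^\pi(c+i\sqrt{1-c^2}\cos\theta)^\ell\,d\theta$ for $|c|\le1$.

The base of the power in (S4) has modulus at most one. The Cauchy–Schwarz inequality therefore gives
$$P_\ell(c)^2\le(1+c^2)/2\qquad(\ell\ge1).\tag{6}$$
For a smooth curve $\gamma:[0,1]\to\mathbb S$, define
$$r_d(\xi)=\frac{1+\gamma(d)\cdot\xi}{2},\qquad\rho=\Big(\frac12+\frac12\int_0^1\!\!\int_0^1(\gamma(t)\cdot\gamma(t'))^2\,dt\,dt'\Big)^{1/2}.$$

#### B.2 Lemmas

**Lemma 10.** *Suppose $\rho<1$. There is a linear map $K$ from smooth functions on $[0,1]^2$ to smooth functions on $\mathbb S\times[0,1]$ with the following properties.*

*(i) For every $d$ and every bounded measurable $\psi$,*
$$\int\psi(r_d(\xi))\,K\varphi(\xi,d)\,\sigma(d\xi)=\int_0^1\psi(r)\varphi(r,d)\,dr.$$

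*(ii) For every $\xi$, $\ \int_0^1K\varphi(\xi,t)\,dt=\iint\varphi$.*

*(iii) For every $(\xi,d)$,*
$$|K\varphi(\xi,d)-\varphi(r_d(\xi),d)|\le\frac2{1-\rho}\sup_{\xi'}\Big|\int_0^1(\mathcal L\varphi)(r_t(\xi'),t)\,dt\Big|.$$

*(iv) If $\varphi_w(r,d)$ is jointly smooth in $(r,d)$ and a parameter $w$, then $K\varphi_w(\xi,d)$ is jointly smooth in $(\xi,d,w)$.*

**Proof.** Let $\bar\Pi=\int_0^1\Pi_{\gamma(t)}\,dt$. This operator is self-adjoint and preserves each $\mathcal H_\ell$. For $\ell\ge1$, (S2) and (6) give
$$\big\|\bar\Pi|_{\mathcal H_\ell}\big\|_{\rm op}^2\le\operatorname{tr}\big(\bar\Pi|_{\mathcal H_\ell}\big)^2=\iint P_\ell(\gamma(t)\cdot\gamma(t'))^2\,dt\,dt'\le\rho^2.$$
Thus $I-\bar\Pi$ is invertible on each such $\mathcal H_\ell$, with inverse of norm at most $(1-\rho)^{-1}$. Since this bound is uniform in $\ell$, the inverse is bounded on the mean-zero part of every Sobolev space on $\mathbb S$.

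Define
$$e(\xi)=\int_0^1\varphi(r_t(\xi),t)\,dt-\iint\varphi.$$
This function is smooth, and it has mean zero by (S1). Set $b=(I-\bar\Pi)^{-1}e$ and
$$K\varphi(\xi,d)=\varphi(r_d(\xi),d)-b(\xi)+\Pi_{\gamma(d)}b(\xi).$$

The function $b-\Pi_{\gamma(d)}b$ has conditional mean zero given $r_d(\xi)$. Together with (S1), this proves (i). Integrating over the treatment gives $\iint\varphi+e-(I-\bar\Pi)b=\iint\varphi$, which is (ii).

For (iii), let $e_\ell$ be the component of $e$ in $\mathcal H_\ell$. By (S2) and the Cauchy–Schwarz inequality,
$$\|b\|_\infty\le\frac1{1-\rho}\sum_{\ell\ge1}\sqrt{2\ell+1}\,\|e_\ell\|_2\le\frac{\|\nabla^2e\|_2}{1-\rho}\Big(\sum_{\ell\ge1}\frac{2\ell+1}{\ell^2(\ell+1)^2}\Big)^{1/2}.$$
The last sum telescopes to one. By (S3), $\nabla^2e(\xi)=\int_0^1(\mathcal L\varphi)(r_t(\xi),t)\,dt$. Since $\|\Pi_ab\|_\infty\le\|b\|_\infty$, (iii) follows.

For (iv), the map $w\mapsto e_w$ is smooth into every Sobolev space, and hence so is $w\mapsto b_w$. Sobolev embedding makes $b_w(\xi)$ jointly smooth. The term $\Pi_{\gamma(d)}b_w(\xi)$ averages it over rotations that depend smoothly on $d$, so it is jointly smooth too. ∎

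**Lemma 11.** *For each $\eta\in(0,1/12]$ there is a smooth periodic curve $\gamma:\mathbb R\to\mathbb S$ whose restriction to $[0,1]$ has $\rho<1$ and satisfies, for all smooth $\varphi$ and all $(\xi,d)$,*
$$|K\varphi(\xi,d)-\varphi(r_d(\xi),d)|\le50\eta\|\varphi\|,\tag{7}$$
$$\Big|\int_0^dK\varphi(\xi,t)\,dt-\int_0^d\!\!\int_0^1\varphi(r,t)\,dr\,dt\Big|\le50\eta\|\varphi\|.\tag{8}$$

**Proof.** Partition $\mathbb S$ into finitely many cells of diameter at most $\eta/4$. Take a step function of period one that spends time $\sigma(A)$ at a point of each cell $A$. Alter it on a set of measure at most $\eta/8$ per period to obtain a smooth periodic curve $c$ in $\mathbb S$. Put $\gamma(t)=c(Nt)$, for an integer $N\ge8/\eta$.

Suppose $|\psi|\le1$ and $|\psi(a,t)-\psi(a',t')|\le|a-a'|+|t-t'|$. We claim that, for every $d\in[0,1]$,
$$\Big|\int_0^d\psi(\gamma(t),t)\,dt-\int_0^d\!\!\int\psi(a,t)\,\sigma(da)\,dt\Big|\le\eta.\tag{9}$$
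With the second argument of $\psi$ frozen, its average over one period of $\gamma$ is within $\eta/4+2\eta/8$ of its $\sigma$-average. Freezing that argument on each complete period changes the two integrals by at most $2/N$ in total. An incomplete last period contributes at most $2/N$. This proves (9).

Apply (9) to $\psi(a,t)=(a\cdot a')^2/2$, for fixed $a'\in\mathbb S$. This gives
$$\int_0^1(\gamma(t)\cdot a')^2dt\le1/3+2\eta\le1/2.$$
Hence $\rho\le\sqrt3/2$ and $2/(1-\rho)\le15$.

Next, $\mathcal L\varphi=r(1-r)\varphi_{rr}+(1-2r)\varphi_r$. Both $\mathcal L\varphi$ and $\partial_d\mathcal L\varphi$ are bounded by $\frac54\|\varphi\|$, and $\partial_r\mathcal L\varphi$ is bounded by $\frac{17}4\|\varphi\|$. So for $\varphi\neq0$, (9) applies to
$$\psi(a,t)=(\mathcal L\varphi)\big((1+a\cdot\xi)/2,\,t\big)\big/(3\|\varphi\|).$$
The $\sigma$-average of this function is zero, by (S1) and because $\int_0^1\mathcal L\varphi\,dr=0$. Lemma 10(iii) now gives (7), with 45 in place of 50. Integrating that bound, and applying (9) to $\varphi((1+a\cdot\xi)/2,t)/\|\varphi\|$, gives (8). ∎

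#### B.3 Proof of Theorem 3

**Reduction.** Let $Q(r|d,x)$ be the quantile function of $f^*$. It is smooth, with $\partial_rQ>0$. Define
$$\varphi_w(r,d)=f(Q(r|d,x),d|w)\,\partial_rQ(r|d,x).$$
This is a regular density. If $(R,D)$ has density $\varphi_w$, then $(Q(R|D,x),D)$ has density $f(\cdot|w)$.

Consider a pair with a common $x$. The transformation leaves the treatment marginals unchanged. It multiplies the endpoint values of $\Delta$ by at least $\min\partial_rQ$, and it multiplies $\|\Delta\|$ by at most a constant depending on $f^*$. Thus, if $f$ satisfies (4), so does $\varphi$, with a constant depending only on $\kappa$ and $f^*$. We call this constant $\kappa$ again.

**Proof of Statement 1.** Choose $\eta\le1/12$ with
$$50\eta\,\sup_{w\in\mathcal B}\|\varphi_w\|<\min_{r,d,w}\varphi_w(r,d),\tag{10}$$
and take $\gamma$ from Lemma 11. Set $q(d|\xi,w)=K\varphi_w(\xi,d)$. This function is jointly smooth by Lemma 10(iv). It is strictly positive by (7) and (10). It integrates to one over $d$ by Lemma 10(ii).

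Let $G(d|\xi,w)$ be the corresponding distribution function, and define
$$g(w,\xi,v)=G^{-1}(v|\xi,w),\qquad h(d,x,\xi,v)=Q(r_d(\xi)|d,x).$$
The function $h$ is smooth and free of $z$. The function $g$ is smooth by the inverse function theorem. Take $U=(\xi,V)$ uniform on $\mathbb S\times[0,1]$ and independent of $W$.

Given $W=w$, the pair $(\xi,D)$ has density $K\varphi_w$ with respect to the product of $\sigma$ and Lebesgue measure. By Lemma 10(i), $(r_D(\xi),D)$ has density $\varphi_w$. Hence $(Y,D)$ has density $f(\cdot|w)$. For fixed $d$, the variable $r_d(\xi)$ is uniform, so $h(d,x,U)$ has density $f^*(\cdot|d,x)$.

**Proof of Statement 2.** Require in addition that $50\eta\le\kappa^2/4$. Fix $(w,w')\in\mathcal R$ and put $\Delta=\varphi_{w'}-\varphi_w$. By linearity,
$$G(d|\xi,w')-G(d|\xi,w)=\int_0^dK\Delta(\xi,t)\,dt.\tag{11}$$
We show that (11) is nonpositive in each of three ranges.

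*Lower range.* For $t\le\kappa/2$, condition (4) and $|\partial_d\Delta|\le\|\Delta\|$ give $\Delta(r,t)\le-\kappa\|\Delta\|/2$. By (7), $K\Delta(\xi,t)\le0$. Thus (11) is nonpositive for $d\le\kappa/2$.

*Upper range.* In the same way, $K\Delta(\xi,t)\ge0$ for $t\ge1-\kappa/2$. By Lemma 10(ii), (11) equals $-\int_d^1K\Delta(\xi,t)\,dt$. Thus it is nonpositive for $d\ge1-\kappa/2$.

*Middle range.* For the remaining $d$ we have $d(1-d)\ge\kappa/4$. By (4) and (8), expression (11) is at most $(-\kappa^2/4+50\eta)\|\Delta\|\le0$.

Inverting the distribution functions gives $g(w',\xi,v)\ge g(w,\xi,v)$ for every $(\xi,v)$.

**Proof of Statement 3.** The function $h$ depends only on $f^*$ and $\eta$. The restrictions placed on $\eta$ can be met using only $f^*$ and the stated bounds. ∎

### C Proofs of Corollaries 4 and 5 and Propositions 6 and 9

For oriented $\mathcal R$, take $s$ from (1) and $c>0$ with $c\sup|s|\le1/2$. Define the regular density
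$$f^\circ(y,d|w)=1+c\,s(w)(2d-1).$$
For a pair in $\mathcal R$, it satisfies the three inequalities in (4) with $\kappa\|\Delta\|$ replaced by $c|w'-w|$.

**Proof of Corollary 4.** The "if" part follows from Proposition 1, because uniform limits preserve (2)–(3).

Conversely, let $f$ satisfy (2)–(3), and put $f_t=(1-t)f+tf^\circ$ for $t\in(0,1)$. Then $f_t$ has margin $tc|w'-w|$ in each inequality. Its differences satisfy $\|\Delta\|\le C|w'-w|$, by smoothness on the box. So $f_t$ satisfies (4), and Theorem 3 applies to it.

As $t\to0$, $f_t\to f$ uniformly. The laws of $n$ observations under $f_t$ and $f$ are within $nt$ in total variation. The rejection probability at $f$ is therefore at most $\alpha+nt$ for every $t$. ∎

**Proof of Corollary 5.** The mean of the density proportional to $e^{\vartheta y}$ on $[0,1]$ is a smooth function of $\vartheta$. It has positive derivative and range $(0,1)$. Choose $\vartheta(d,x)$ to give mean $m(d,x)$, and use this density as $f^*$ in Theorem 3. ∎

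**Proof of Proposition 6.** Let $a=\min(L,1)$ and $\gamma(d)=(\cos ad,\sin ad,0)$. Then $\rho<1$, and $h=r_d(\xi)$ satisfies $|\partial_dh|\le L$. By Lemma 10(iii), $\|K\varphi\|_\infty\le C\|\varphi\|$ for all $\varphi$, and $K\varphi=\varphi$ when $\varphi$ does not depend on $r$.

Let $f=f^\circ+\chi$ be regular, with $\chi$ of $C^4$ norm less than $\epsilon$. Write $\chi_w=\chi(\cdot|w)$. The function $q=f^\circ+K\chi_w$ is positive for small $\epsilon$. The construction in the proof of Statement 1 then gives a smooth model that generates $f$.

For a pair in $\mathcal R$, the function $K(\chi_{w'}-\chi_w)$ integrates to zero over $[0,1]$ and is bounded by $C'\epsilon|w'-w|$. Hence
$$G(d|\xi,w')-G(d|\xi,w)\le|w'-w|\{-c\,d(1-d)+C'\epsilon\min(d,1-d)\}.$$
This is nonpositive once $\epsilon\le c/(2C')$, which gives (A3).

Finally, for any regular $f$, the density $f^\circ+t(f-f^\circ)$ lies in this neighbourhood for small $t\ge0$. The moment $E[\psi]$ is affine in $t$. If it vanishes for small $t$, it vanishes at $t=1$. ∎

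**Proof of Proposition 9.** Generate $D_2,\dots,D_q$ from $W$ and independent uniform variables by successive conditional quantile maps, which are smooth. Appending these treatments to $W$ reduces the problem to one treatment.

We proceed by induction on the number of outcomes. Suppose that $(Y_1,\dots,Y_{j-1},D)$ has been reproduced with $Y_i=h_i(D,\xi_i)$ and a smooth positive treatment density $q_{j-1}(d|w,\xi_1,\dots,\xi_{j-1})$. For $j=1$, take $q_0=f(d|w)$. The product
$$q_{j-1}(d|w,\xi_1,\dots,\xi_{j-1})\;f\big(y_j\mid h_1(d,\xi_1),\dots,h_{j-1}(d,\xi_{j-1}),d,w\big)$$
is a smooth positive density in $(y_j,d)$, with parameter in $\mathcal B\times\mathbb S^{j-1}$.

The proof of Statement 1 uses only smooth dependence on a parameter in a compact set. With $f^*$ uniform, it supplies $h_j(d,\xi_j)$ and a smooth positive $q_j$ that reproduce this density. Then $(Y_1,\dots,Y_j,D)$ has the required law. After the last step, generate $D$ as the quantile of $q_p$ at an independent uniform variable. ∎

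### D Proof of Theorem 7

We write $f$ as a mixture of regular densities on squares, with weights that do not depend on $w$.

**Step 1: reserve some mass.** Put $s(w)=1/2-F(0|w)$. Then $|s|<1/2$, and $s(w')-s(w)\ge\kappa_1|w'-w|$ on $\mathcal R$. For integers $i\ge1$, define the densities
$$b_i(y,d|w)=(2i)^{-2}\{1+s(w)d/i\}\,1\{|y|\le i,\,|d|\le i\}.$$
Fix a smooth density $\pi$ supported in $[-1,1]^2$. Let $\tilde b_i=\int b_i(\cdot-\theta|w)\pi(\theta)\,d\theta$, which is smooth and compactly supported. Let $B_i(d|w)$ be the distribution function of its treatment marginal.

Choose $\epsilon_i>0$ small enough that:

- (a) $\epsilon_i\tilde b_i\le2^{-i-1}f$.
- (b) All derivatives of order at most $i$ of the joint distribution function of $\epsilon_i\tilde b_i$ are bounded by $2^{-i}$.
- (c) $\epsilon_i|B_i(d|w)-B_i(d|w')|\le2^{-i}\{F(d|w)-F(d|w')\}$ for all $d$ and all pairs in $\mathcal R$.

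Conditions (a) and (b) can be met by compactness. Condition (c) can be met by (5), because the difference on its left vanishes for $|d|\ge i+1$ and is at most $C_i|w'-w|$ elsewhere.

Let $\hat f=f-\sum_i\epsilon_i\tilde b_i$. By (a), it is positive, and its mass $\mu=1-\sum_i\epsilon_i$ does not depend on $w$. By (b), the conditional distribution functions $\hat F(d|w)$ and $\hat F(y|d,w)$ of $\hat f/\mu$ are smooth. By (c), $\hat F(d|w')\le\hat F(d|w)$ on $\mathcal R$.

**Step 2: cut the remainder into compact pieces.** Let $(\chi_j)$ be a countable smooth partition of unity on $(0,1)^2$ with compact supports. Put
$$f_j(y,d|w)=\chi_j\big(\hat F(y|d,w),\hat F(d|w)\big)\,\hat f(y,d|w).$$
The mass that $f_j$ assigns to $\{D\le d\}$ is
$$\mu\int_0^{\hat F(d|w)}\!\!\int_0^1\chi_j(r,t)\,dr\,dt.$$
So its total mass does not depend on $w$, and it satisfies (2). Its support is bounded uniformly in $w$, since the conditional quantile functions are continuous and $\mathcal B$ is compact.

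Choose distinct integers $i(j)$ such that $f_j$ is supported in $[-i(j)+2,\,i(j)-2]^2$. Set $f_{(i)}=f_j$ if $i=i(j)$, and $f_{(i)}=0$ otherwise. Then
$$f=\sum_i\int\big\{f_{(i)}+\epsilon_i\,b_i(\cdot-\theta|w)\big\}\,\pi(\theta)\,d\theta.\tag{12}$$

**Step 3: represent each piece.** The term in braces has a mass $m_i$ that depends on neither $w$ nor $\theta$, and $\sum_im_i=1$. Divide it by $m_i$ and rescale the square $\theta+[-i,i]^2$ to $[0,1]^2$. The result is a regular density, with $\theta$ treated as an extra covariate.

This density satisfies (4). The piece $f_{(i)}$ satisfies (2) and vanishes near the edges of the square. The piece $b_i$ supplies a margin proportional to $|w'-w|$ in all three inequalities. Finally, $\|\Delta\|\le C_i|w'-w|$.

Apply Theorem 3 with $f^*$ uniform, and undo the rescaling. The outcome function extends to all real $d$ with bounded derivatives, because $\gamma$ is periodic. Let $U=(i,\theta,\xi,V)$ have independent components, with $i\sim(m_i)$ and $\theta\sim\pi$, and let it be independent of $W$. The resulting model satisfies (A1)–(A3), and it generates $f$ by (12). ∎

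### E Proof of Theorem 8

Since $|\partial_d\Delta|\le2B$, averaging $\Delta$ over an end interval of length $\varepsilon$ changes its endpoint value by at most $B\varepsilon$. Therefore
$$\Big|\sup_{\psi\in\Psi}E\psi-\nu(f)\Big|\le B\varepsilon.\tag{13}$$
The class $\Psi$ has envelope $\bar\psi=|\omega|\max\big(1,\varepsilon^{-1}1\{\min(D,1-D)\le\varepsilon\}\big)$, and
$$E\bar\psi^2\le(2/\tau)(1+2B/\varepsilon)\le v.$$
Let $S=\sup_{\psi\in\Psi}|n^{-1}\sum_i\psi(O_i)-E\psi|$.

**Proof of Statement 1.** Symmetrisation gives $E[S-2\hat T]\le0$. Deleting the $i$th summand from both suprema changes $S-2\hat T$ by at most $3\bar\psi(O_i)/n$. By the Efron–Stein inequality, $\operatorname{Var}(S-2\hat T)\le9v/n$. Chebyshev's inequality then gives
$$\Pr\big(S>2\hat T+3\sqrt{v/(n\alpha)}\big)\le\alpha.$$
Under the null, $\nu(f)=0$ by Proposition 1, so $T\le B\varepsilon+S$ by (13).

**Proof of Statement 2.** We use the following maximal inequality (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). For a VC class of index $J$ with envelope $\bar\psi$, the expected supremum of the centred sample mean is at most $C\sqrt{J\,E\bar\psi^2/n}$, with $C$ universal.

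The functions $M\psi(O)$ have mean zero. They form three classes, each consisting of a fixed function times indicators of boxes in dimension $k+1$. Hence
$$E\hat T\le C'\sqrt{(k+1)v/n}=C'\sqrt{6B/\tau}\;\varepsilon.$$
Since $ES\le2E\hat T$, Markov's inequality gives $S+2\hat T\le4E\hat T/\beta$ with probability at least $1-\beta$. By (13), $T\ge\nu(f)-B\varepsilon-S$. Also $\sqrt{v/n}\le\sqrt{6B/\tau}\,\varepsilon$. On this event the test therefore rejects whenever $\nu(f)\ge c_1\varepsilon$, for $c_1$ large enough.

**Proof of Statement 3.** Let $0<\delta\le1/2$. Choose a smooth $b:[0,\infty)\to[0,1]$ with $b(0)=1$, $b=0$ on $[1,\infty)$ and $|b'|\le2$. Define
$$f_0=1+\frac z8(2d-1)\{\delta+d(1-d)\},\qquad f_1=f_0+\frac{z\delta}2(2y-1)\,b\Big(\frac{1-d}\delta\Big).$$
Both densities lie in $\mathcal F_2$. The density $f_0$ satisfies (2)–(3) strictly, so it belongs to the null by Theorem 3. Under $f_1$, $\Delta(y,1|x)=\delta(y-3/8)$, so $\nu(f_1)\ge9\delta/128$.

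The chi-square divergence of one observation is at most $\delta^3$, and it bounds the Kullback–Leibler divergence. By Pinsker's inequality, the two sample laws are within $\sqrt{n\delta^3}$ in total variation. Take $\delta=c_0n^{-1/3}$, with $c_0\le1/2$ and $c_0^{3/2}<1-\alpha-\beta$. Every level-$\alpha$ test then has power below $1-\beta$ at $f_1$. ∎
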